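# The GL(3) form factor determinant from Liouville's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Pakuliak, Ragoucy and Slavnov on form factors in GL(3)-invariant models, including their determinant for $T_{13}$. We translate all Bethe roots of one state by the same number $s$. The universal form factor and the determinant then have the same poles and residues in $s$, and both vanish at infinity. No scalar product formula or previously known form factor is used.

## 1. Introduction

Pakuliak, Ragoucy and Slavnov [1, Propositions 4.1, 4.2, 5.1] proved three facts about the form factors of the monodromy entries $T_{ij}(z)$ in GL(3)-invariant models. They all follow from one of them by limits, their dependence on $z$ factors out, and the form factor of $T_{13}$ is a single determinant. Determinants for $|i-j|\le1$ had been found earlier [5–7].

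**The known proof** of the determinant has four stages.

1. Formulas for the action of $T_{ij}(z)$ on Bethe vectors [2] reduce form factors to scalar products.
2. Reshetikhin's formula [3] writes a scalar product as a sum over partitions of four sets. Its coefficients are themselves sums of products of Izergin determinants [4].
3. Summation identities collapse these sums to a determinant for $T_{12}$ [5, 7].
4. A zero-mode limit and a row reduction, using four more summation identities, give $T_{13}$ [1].

A direct calculation for $T_{13}$ is reported in [1] to have failed. I know of no shorter route; see the survey [8]. The later method of Belliard and Slavnov [9] simplifies rank one and leaves higher rank open.

**What is new** is a direct proof that replaces all four stages by one application of Liouville's theorem. Varying a single root would bring in the poles of the nested Bethe equations. Translating a whole state leaves its Bethe equations unchanged, so only collisions between the two states matter. Their residues follow directly from the commutation relations.

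The only facts quoted about Bethe vectors are their two standard expressions (3) and their eigenvector property.

**Borrowed ideas.** Proving such formulas by matching residues goes back, in rank one, to Korepin and Slavnov [10]. Residue formulas like Lemma 2 appear in [3, 11]. The one-parameter shift is in the spirit of BCFW recursion [12]. The column relation (10) was observed in [5]. The commutator argument for Part 1 is known from later work of the authors of [1], and the one for Part 3 is from [1]. All of these steps are proved below.

## 2. Statement

Rescale the spectral parameter so that the constant $c$ of [1] equals $1$. Put
$$g(x,y)=\frac1{x-y},\qquad h(x,y)=x-y+1,\qquad f=gh=1+g,\qquad t=g/h.$$
A set in an argument of these functions, or of $T_{ij}$, means the product over that set.

A *model* consists of operators $T_{ij}(x)$, $1\le i,j\le3$, holomorphic at the points considered, which satisfy the RTT relation. We use both of its forms:
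$$[T_{ij}(x),T_{kl}(y)]=g(x,y)\big(T_{kj}(y)T_{il}(x)-T_{kj}(x)T_{il}(y)\big),\tag{1}$$
$$[T_{ij}(x),T_{kl}(y)]=g(x,y)\big(T_{il}(x)T_{kj}(y)-T_{il}(y)T_{kj}(x)\big).\tag{2}$$
There are vacua with $\langle0|0\rangle=1$ such that, for $i\ge j$,
$$T_{ij}(x)|0\rangle=\delta_{ij}\lambda_i(x)|0\rangle,\qquad \langle0|T_{ji}(x)=\delta_{ij}\lambda_i(x)\langle0|.$$
We divide $T$ by $\lambda_2$, so that $(\lambda_1,\lambda_2,\lambda_3)=(r_1,1,r_3)$.

A *state* $B=(\bar u,\bar v)$ consists of roots $\bar u$ of type 1 and roots $\bar v$ of type 2. Its Bethe vector is [2, §4.1]
$$|B\rangle=\sum\kappa\;T_{13}(\bar u_{\rm I})T_{12}(\bar u_{\rm II})T_{23}(\bar v_{\rm II})|0\rangle=\sum\kappa\;T_{13}(\bar v_{\rm I})T_{23}(\bar v_{\rm II})T_{12}(\bar u_{\rm II})|0\rangle,\tag{3}$$
$$\kappa=\mathsf K(\bar v_{\rm I}|\bar u_{\rm I})\,\frac{f(\bar v_{\rm II},\bar v_{\rm I})f(\bar u_{\rm I},\bar u_{\rm II})}{f(\bar v,\bar u)}.$$
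The sums run over partitions with $\#\bar u_{\rm I}=\#\bar v_{\rm I}$. Here $\mathsf K$ is the Izergin determinant. It is a rational function of differences, it tends to $0$ when one argument tends to infinity, and $\mathsf K(\emptyset|\emptyset)=1$, $\mathsf K(v|u)=g(v,u)$.

The dual vector $\langle B|$ is obtained by *transposition*, the anti-automorphism $T_{ij}\mapsto T_{ji}$.

The state is *on shell* if, for all $u\in\bar u$ and $v\in\bar v$,
$$r_1(u)=\frac{f(u,\bar u\setminus u)}{f(\bar u\setminus u,u)}f(\bar v,u),\qquad r_3(v)=\frac{f(\bar v\setminus v,v)}{f(v,\bar v\setminus v)}f(v,\bar u),\tag{4}$$
where, as usual, every factor $f$ is finite and nonzero. Then $|B\rangle$ and $\langle B|$ are eigenvectors of $\mathcal T(z)=\sum_iT_{ii}(z)$ [13, 2], with eigenvalue
$$\tau_B(z)=r_1(z)f(\bar u,z)+f(z,\bar u)f(\bar v,z)+r_3(z)f(z,\bar v).$$

For two states $C=(\bar u^C,\bar v^C)$ and $B=(\bar u^B,\bar v^B)$ put
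$$F_{ij}(z)=F_{ij}(C|B)=\langle C|T_{ij}(z)|B\rangle,\qquad \sigma(z)=\tau_C(z)-\tau_B(z).$$
A *common root* is a number that occurs in both states with the same type.

Suppose that $\bar u^C,\bar v^C,\bar u^B,\bar v^B$ have sizes $a+1,b+1,a,b$. Let $M$ be the square matrix with rows labelled by $(\bar u^C,\bar v^B)$, columns labelled by $\bar w=(\bar u^B,\bar v^C)$, and entries
$$M_u(w)=(-1)^ar_1(w)\frac{t(u,w)h(\bar u^C,w)}{g(\bar v^C,w)}+t(w,u)h(w,\bar u^C)h(\bar v^C,w),\qquad u\in\bar u^C,$$
$$M_v(w)=(-1)^{b-1}r_3(w)\frac{t(w,v)h(w,\bar v^B)}{g(w,\bar u^B)}+t(v,w)h(\bar v^B,w)h(w,\bar u^B),\qquad v\in\bar v^B.$$
By (4), the singularities at $w=u$ and $w=v$ are removable. This defines the entries at common roots. With $\Delta'(\bar x)=\prod_{j<k}g(x_j,x_k)$ and $\Delta(\bar x)=\prod_{j>k}g(x_j,x_k)$, set
$$D(C|B)=\frac{\Delta'(\bar u^C)\,\Delta'(\bar v^B)\,\Delta(\bar w)}{h(\bar v^C,\bar u^B)}\,\det M.\tag{5}$$
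This is $\mathcal H^{(1,3)}_{a,b}\det\mathcal N^{(1,3)}$ of [1], with the factor $h(w,\bar u^B)h(\bar v^C,w)$ moved into column $w$.

**Theorem** [1]. *Let $C$ and $B$ be on shell.*

**Part 1.** *If $C\ne B$, then $F_{ij}(z)=\sigma(z)\,\mathfrak F_{ij}$ with $\mathfrak F_{ij}$ independent of $z$. If there are no common roots, $\mathfrak F_{ij}$ depends only on the roots and not on the model.*

**Part 2.** *For the sizes above, $\mathfrak F_{13}(C|B)=D(C|B)=-\mathfrak F_{31}(B|C)$.*

**Part 3.** *Suppose that $T(w)=1+T[0]/w+O(w^{-2})$. Let $B+_kw$ denote $B$ with an extra root $w$ of type $k$. Then*
$$\lim_{w\to\infty}wF_{ij}(C|B+_kw)=\delta_{i,k+1}F_{kj}(C|B)-\delta_{jk}F_{i,k+1}(C|B),\tag{6}$$
$$\lim_{w\to\infty}wF_{ij}(C+_kw|B)=\delta_{j,k+1}F_{ik}(C|B)-\delta_{ik}F_{k+1,j}(C|B).\tag{7}$$
*Hence all nine form factors follow from $F_{22}$ by sending roots to infinity.*

Where the prefactor of (5) is infinite, Part 2 is read as a limit from generic on-shell data.

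## 3. Vacuum expectations

A *word* $W$ is a product of operators $T_{ij}(x)$ with distinct arguments. Its *degree* is the sum of $j-i$ over its factors. Write $\langle W\rangle=\langle0|W|0\rangle$.

**Lemma 1.**

(a) *$\langle W\rangle$ is a model-independent polynomial in the $g(x,y)$ and $\lambda_i(x)$, where $x,y$ are arguments of $W$. It vanishes unless $\deg W=0$. Moreover, $\ell(W)=\langle W\rangle\,\ell(1)$ for every linear map $\ell$ on words that respects (1), (2) and the rules*
$$\ell(WT_{ij}(x))=\delta_{ij}\lambda_i(x)\ell(W)\quad(i\ge j),\qquad \ell(T_{ij}(x)W)=0\quad(i<j).$$

(b) *Translate some of the arguments by $s$, keeping the values of the $\lambda_i$ in this polynomial fixed. Let $W_1$ and $W_2$ be the subwords with translated and untranslated arguments. Then $\langle W\rangle=\langle W_1\rangle\langle W_2\rangle+O(1/s)$.*

*Proof.* (a) Let $m$ be the largest index in $W$. When two adjacent factors are commuted by (1), their row indices change places in all three resulting terms. So if $m$ is a row index, we can move it to the right end, where the first rule kills or shortens the word. Otherwise $m$ is only a column index. Then (2) moves it to the left end, where the second rule gives $0$. All steps preserve degree, and induction on the length finishes the proof.

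(b) In this reduction, set to zero every $g$ that joins the two groups. This changes the result by $O(1/s)$. The modified relations make the two groups commute, and $W\mapsto\langle W_1\rangle\langle W_2\rangle$ obeys them and both rules. ∎

By (a), expectations are invariant under transposition. Thus $F_{ji}(B|C)=F_{ij}(C|B)$, which reduces $\mathfrak F_{31}$ to $\mathfrak F_{13}$ and (7) to (6).

**Freedom of the model.** The operators $w\delta_{ij}+E_{ji}$ on a $\mathfrak{gl}_3$ Verma module satisfy (1). Tensor products of $L$ such modules realize any three monic polynomials of degree $L$ as $\lambda_1,\lambda_2,\lambda_3$, before division by $\lambda_2$. In these *polynomial models*, expectations are continuous in the arguments and in the $\lambda_i$, even where arguments coincide.

By Lemma 1, an expectation in any model depends only on the values of $r_1,r_3$ at its arguments. When arguments merge, it depends on finitely many Taylor coefficients there. By interpolation, any such data occur in a polynomial model. So we may always pass to a polynomial model, and we may treat values at distinct points as independent variables.

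**Factorization in Part 1.** Summing (1) over $i=j$ gives
$$[\mathcal T(w),T_{kl}(z)]=g(w,z)\sum_i\big(T_{ki}(z)T_{il}(w)-T_{ki}(w)T_{il}(z)\big).\tag{8}$$
The right side is symmetric in $w$ and $z$, so $\sigma(w)F_{kl}(z)=\sigma(z)F_{kl}(w)$. Fix a generic $w$. If $C\ne B$, we can choose the free values $r_1(w),r_3(w)$ so that $\sigma(w)\neq0$. Then $\mathfrak F_{kl}=F_{kl}(w)/\sigma(w)$ is the required factor. Its model independence is proved in §5. ∎

We next find the poles. Let $x$ be a root of $C$ and $y$ a root of $B$, and let $C',B'$ be the states with these roots removed. Define $\mu,\tilde r_1,\tilde r_3,\rho$ according to the type of $y$:

| | type 1 | type 2 |
|---|---|---|
| $\mu(w)$ | $f(w,y)$ | $f(y,w)$ |
| $\mu(w)\tilde r_1(w)$ | $r_1(w)f(y,w)$ | $r_1(w)$ |
| $\mu(w)\tilde r_3(w)$ | $r_3(w)$ | $r_3(w)f(w,y)$ |
| $\rho$ | $(r_1(y)-r_1(x))f(\bar u^{C'},y)f(\bar u^{B'},y)$ | $(r_3(x)-r_3(y))f(y,\bar v^{C'})f(y,\bar v^{B'})$ |

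A tilde marks a quantity computed with $\tilde r_1,\tilde r_3$.

**Lemma 2.** *Regard the roots, $z$, and the values of $r_1,r_3$ at these points as independent variables, without imposing (4). If $x$ and $y$ have different types, $F_{ij}$ has no pole on $x=y$. If they have the same type, the pole is at most simple, and*
$$\operatorname*{Res}_{x=y}F_{ij}(C|B)=\rho\,\mu(z)\,\tilde F_{ij}(C'|B').\tag{9}$$

*Proof.* Let $x$ have type $k$ and $y$ type $l$, and put $\Omega=T_{l,l+1}(y)|0\rangle$. Write $\equiv$ for equality up to terms containing no operator with argument $y$. In the calculations below such terms have coefficients independent of $x$. By Lemma 1 they give no pole on $x=y$.

*Step 1: $\Omega$ acts as a vacuum.* For $i\ge j$, commute $T_{ij}(w)$ past $T_{l,l+1}(y)$, using (1) if $i>l$ and (2) if $i\le l$. The commutator terms are, respectively,
$$g(w,y)\big(T_{lj}(y)T_{i,l+1}(w)-T_{lj}(w)T_{i,l+1}(y)\big)|0\rangle\equiv\delta_{ij}\delta_{i,l+1}\,g(w,y)\lambda_i(w)\,\Omega,$$
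$$g(w,y)\big(T_{i,l+1}(w)T_{lj}(y)-T_{i,l+1}(y)T_{lj}(w)\big)|0\rangle\equiv\delta_{ij}\delta_{il}\,g(y,w)\lambda_i(w)\,\Omega.$$
So $\lambda_{l+1}(w)$ is multiplied by $f(w,y)$, and $\lambda_l(w)$ by $f(y,w)$. Modulo $\equiv$, the vector $\Omega$ is therefore a vacuum for $\tilde T(w)=T(w)/\mu(w)$, with eigenvalues $(\tilde r_1,1,\tilde r_3)$.

For words $W$ in $\tilde T$ whose arguments differ from $x$ and $y$, let $\ell(W)$ be $\langle0|T_{k+1,k}(x)\,W\,\Omega$ modulo functions with no pole on $x=y$. The calculation above and its transpose give the two rules of Lemma 1(a). Hence $\ell(W)=\widetilde{\langle W\rangle}\,\ell(1)$, and by (1) and (2),
$$\ell(1)=\delta_{kl}\,g(x,y)\big(\lambda_k(y)\lambda_{k+1}(x)-\lambda_k(x)\lambda_{k+1}(y)\big).$$

*Step 2: $|B\rangle$ is a Bethe vector over $\Omega$.* If $l=2$, use the first sum in (3). Only terms with $y\in\bar v_{\rm II}$ survive. In them $T_{23}(y)$ can be put last, since the $T_{23}$ commute, and $y$ contributes $f(y,\bar v_{\rm I})/f(y,\bar u)$ to $\kappa$. Replacing each remaining $T$ by $\mu\tilde T$ gives
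$$|B\rangle\equiv f(y,\bar v^{B'})\,\tilde{\mathbb B}'\,\Omega,$$
where $\tilde{\mathbb B}'$ is the operator in (3) for $B'$, built from $\tilde T$. If $l=1$, the second sum gives the same formula with the factor $f(\bar u^{B'},y)$.

Treat $\langle C|$ by transposition, write $T_{ij}(z)=\mu(z)\tilde T_{ij}(z)$, and apply Step 1. Since $\ell(1)$ has at most a simple pole, we may set $x=y$ in all other factors. This gives (9). ∎

## 4. Proof of the determinant formula

Take generic roots and substitute (4) for the values $r_1(u)$ and $r_3(v)$. Translate every root of $C$ by $s$. The right sides of (4) depend only on differences within one state, so all values of $r_1,r_3$ can be kept fixed.

Both $X=\mathfrak F_{13}$ and $X=D$ are now rational in $s$. We show that both have the following properties.

- **(i)** If $a=b=0$, then $X=g(v^C,u^C)$.
- **(ii)** $X$ has poles in $s$ only where a root $x$ of $C$ meets a root $y$ of $B$ of the same type. They are at most simple, with residue $\rho\,\tilde X(C'|B')$.
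- **(iii)** If $a+b>0$, then $X\to0$ as $s\to\infty$.

In (ii), different collisions occur at different $s$, and each leaves generic states $C',B'$. These are on shell for $\tilde r_1,\tilde r_3$, because passing to $\tilde r$ deletes from (4) exactly the factors containing the removed root.

These properties prove Part 2 for generic roots. By induction on $a+b$, the difference $\mathfrak F_{13}-D$ has no poles in $s$. It vanishes at infinity, so it is zero.

### 4.1. The form factor

**(i)** Here $\langle C|=f(v,u)^{-1}\langle0|\big(T_{32}(v)T_{21}(u)+g(v,u)T_{31}(u)\big)$ and $r_3(v)=f(v,u)$. For $i=2,3$, relation (2) gives
$$T_{i1}(u)T_{13}(z)|0\rangle=g(u,z)\big(r_1(z)T_{i3}(u)-r_1(u)T_{i3}(z)\big)|0\rangle.$$
So the coefficient of $r_1(z)$ in $F_{13}$ is
$$\frac{g(u,z)}{f(v,u)}\big\langle T_{32}(v)T_{23}(u)+g(v,u)T_{33}(u)\big\rangle=\frac{g(u,z)g(v,u)r_3(v)}{f(v,u)}=g(u,z)g(v,u).$$
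Its coefficient in $\sigma(z)$ is $g(u,z)$. Hence $\mathfrak F_{13}=g(v,u)$.

**(ii)** Near any given $s$, choose $z$ away from the roots and choose $r_1(z)$ so that $\sigma(z)\ne0$. By Lemma 1, $\mathfrak F_{13}=F_{13}(z)/\sigma(z)$ can be singular only at a collision $x=y$. When the types agree, $\sigma(z)=\mu(z)\tilde\sigma(z)$ at the collision. Now apply Lemma 2.

**(iii)** The words in $\langle C|$ have nonzero degree, and their coefficients do not depend on $s$. So $F_{13}=O(1/s)$ by Lemma 1. Meanwhile $\sigma(z)\to r_1(z)+1+r_3(z)-\tau_B(z)$. If $B$ is not empty, this limit is nonzero for generic $z,r_1(z),r_3(z)$.

### 4.2. The determinant

**(i)** $D=M_u(v)=t(v,u)h(v,u)=g(v,u)$.

**(ii)** The prefactor of (5) depends on $s$ only through $t(\bar v^C,\bar u^B)$. It has simple poles where some $x\in\bar v^C$ and $y\in\bar u^B$ satisfy $x=y$ or $x=y-1$. Both are cancelled by zeros of $\det M$.

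At $x=y$ the terms containing $r_1,r_3$ vanish in columns $x$ and $y$, and these columns are equal.

At $x=y-1$ we have $h(\bar v^C,y)=h(x,\bar u^B)=0$, and $t(x,p)=t(p,y)$ for every $p$. Equations (4) become
$$r_1(y)=-h(y,\bar u^B)g(x,\bar u^B)f(\bar v^B,y),\qquad r_3(x)=-h(\bar v^C,x)g(\bar v^C,y)f(x,\bar u^C).$$
Each entry of the two columns has only one surviving term, and substitution gives
$$\frac{M_p(x)}{r_3(x)}=\frac{M_p(y)}{r_1(y)}=-\frac{t(x,p)}{g(x,\bar u)\,g(\bar v,y)},\tag{10}$$
where $(\bar u,\bar v)$ is the state containing the row label $p$. So the columns are proportional.

The entries of $M$ have poles in $s$ only when roots $x$ of $C$ and $y$ of $B$ of the same type meet. Only one entry is then singular, and its pole is simple. Since $D$ is symmetric in each set, we may put this entry in a diagonal corner. Take $(x,y)=(u^C_1,u^B_1)$ for type 1 and $(x,y)=(v^C_{b+1},v^B_b)$ for type 2. Let $\bar w'$ be the remaining column labels.

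At $x=y$ the residue of $D$ is $\tilde D(C'|B')$ times three factors:

| | type 1 | type 2 |
|---|---|---|
| residue of the corner entry | $(-1)^a(r_1(y)-r_1(x))\dfrac{h(\bar u^{C'},y)}{g(\bar v^C,y)}$ | $(-1)^{b-1}(r_3(x)-r_3(y))\dfrac{h(y,\bar v^{B'})}{g(y,\bar u^B)}$ |
| its minor divided by $\det\tilde M$ | $h(\bar w',y)$ | $h(y,\bar w')$ |
| ratio of the prefactors | $\dfrac{g(y,\bar u^{C'})\,g(\bar w',y)}{h(\bar v^C,y)}$ | $\dfrac{g(\bar v^{B'},y)\,g(y,\bar w')}{h(y,\bar u^B)}$ |

The first line uses (4) for the row label. The second holds entry by entry: $M_p(w)=h(w,y)\tilde M_p(w)$ for type 1, and $M_p(w)=h(y,w)\tilde M_p(w)$ for type 2. Since $gh=f$, the product of the three factors is $\rho$ in both cases.

**(iii)** For fixed distinct $\xi_i$ and fixed distinct $\eta_j$,
$$\det_{1\le i,j\le k}t(s+\xi_i,\eta_j)=O\big(s^{-k(k+1)}\big).$$
Indeed, taking divided differences in rows and columns makes entry $(i,j)$ of order $O(s^{-i-j})$.

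The blocks $\bar u^C\times\bar v^C$ and $\bar v^B\times\bar u^B$ of $M$ do not depend on $s$. In the block $\bar u^C\times\bar u^B$, column $w$ is a combination of the columns $t(u,w)$ and $t(w,u)=t(u,w+1)$, with coefficients $O(s^{a+b+2})$. Its $k\times k$ minors are therefore $O(s^{k(a+b+1-k)})$. In the block $\bar v^B\times\bar v^C$ the coefficients are $O(s^{a+b})$, and the minors are $O(s^{k(a+b-1-k)})$.

Expand $\det M$ into products of minors of the four blocks. In each product, the minors from the last two blocks have sizes $a-m$ and $b-m$ for some $m\ge0$. The prefactor is $O(s^{-2a(b+1)})$. So the total exponent of $s$ is at most
$$(a-m)(b+m+1)+(b-m)(a+m-1)-2a(b+1)=-a-b-2m^2<0.$$
This proves Part 2 for generic roots.

### 4.3. Non-generic and common roots

Pass to a polynomial model of large degree $L$ and fix $\lambda_2$. Let $Z$ be the variety of all $(C,B,\lambda_1,\lambda_3)$ with $C,B$ on shell. Both $F_{13}(z)$ and the entries of $M$ are continuous on $Z$, since by (4) an entry near a common root is a divided difference. So it suffices to show that points with generic roots are dense in $Z$.

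Let $n=2a+2b+2$ be the number of roots. Then $Z$ is cut out by $n$ equations in an open subset of $\mathbb C^{n+2L}$. Every component therefore has dimension at least $2L$.

Consider the locus with exactly $k\ge1$ common roots. For a common root $y$, divide its equation (4) in $C$ by its equation in $B$. The other common roots cancel. What remains is $R(y)=1$, where the rational function $R$ is built from the $n-2k$ non-common roots. Since $C$ has one more root of each type than $B$, we have $R(y)=1\pm1/y+O(y^{-2})$, so $R\not\equiv1$.

Thus the non-common roots determine the common ones up to finitely many choices. Given the roots, $(\lambda_1,\lambda_3)$ satisfies $n-k$ independent linear conditions. The locus has dimension at most
$$(n-2k)+2L-(n-k)<2L.$$
Non-generic configurations without common roots give dimension at most $(n-1)+2L-n<2L$. This proves density, and with it Part 2. ∎

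## 5. The limit relations

Put $E=T_{k,k+1}[0]$. By (1),
$$[E,T_{ij}(z)]=\delta_{jk}T_{i,k+1}(z)-\delta_{i,k+1}T_{kj}(z).\tag{11}$$
In particular, $E$ commutes with $\mathcal T$, $T_{13}$ and $T_{k,k+1}$.

First, $w\,|B+_kw\rangle\to E|B\rangle$. To see this, use the $k$-th sum in (3). Terms with $w$ in a subset $\rm I$ tend to zero, because $\mathsf K\to0$ and $T_{13}(w)=O(1/w)$. In the other terms $wT_{k,k+1}(w)\to E$, which can be moved to the left.

Second, $\langle C|E\,W|0\rangle=0$ for every word $W$. This is the classical highest weight property, and Lemma 1 proves it quickly. Let $C$ have $N$ roots. By (11) and $\langle0|E=0$, we have $\langle C|E=\langle0|Y$, where $Y$ is a combination of words of degree $1-N$. For $W$ with generic arguments,
$$\langle Y\,\mathcal T(w)\,W\rangle=\tau_C(w)\langle YW\rangle.$$
Give the free values at $w$ the constants $\lambda_i(w)=i-1$ and let $w\to\infty$. Then $\tau_C(w)=3+N/w+O(w^{-2})$. Moving $\mathcal T(w)$ to the right by (8) and using Lemma 1(b), we find that the left side is
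$$(3+\deg W/w)\langle YW\rangle+O(w^{-2}).$$
So $\langle YW\rangle\ne0$ forces $\deg W=N$, while Lemma 1(a) forces $\deg W=N-1$. Hence $\langle YW\rangle=0$, and by continuity this holds for all arguments.

Together these two facts give
$$\lim_{w\to\infty}wF_{ij}(C|B+_kw)=-\langle C|[E,T_{ij}(z)]|B\rangle,$$
which is (6). Starting from $F_{22}$, relation (6) yields $F_{12}$ and $F_{23}$, and then $F_{13}$. Relation (7) yields their transposes, as well as $F_{11}-F_{22}$ and $F_{22}-F_{33}$. This proves Part 3. ∎

**Model independence in Part 1.** Let the roots be generic. By Lemma 1(b), the expressions under the limits in (6) and (7) are polynomials in the values of $r_1,r_3$, with coefficients bounded as $w\to\infty$. Keeping the enlarged state on shell changes those values by $o(1)$, so it does not change the limits. The function $\sigma(z)$ also tends to that of the smaller pair. Hence (6) and (7) hold for the on-shell quantities $\mathfrak F_{ij}$. In particular, Part 2, multiplied by $w$, remains valid as a root $w$ goes to infinity.

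Starting from $\mathfrak F_{13}=D$, relation (7) now expresses $\mathfrak F_{12}$, $\mathfrak F_{23}$, $\mathfrak F_{11}-\mathfrak F_{22}$ and $\mathfrak F_{22}-\mathfrak F_{33}$ as limits of $D$. By (4), $D$ depends on the roots alone. Also $\sum_i\mathfrak F_{ii}=0$, because eigenvectors with different eigenvalues are orthogonal. Transposition gives the remaining three entries.

Finally, if there are no common roots, any small change of the roots can be kept on shell by a small change of $\lambda_1,\lambda_3$. Model independence therefore extends to all such states by continuity. ∎
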